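\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HZ}{\mathrm{HZ}}
\newcommand{\SH}{\mathrm{SH}}
\renewcommand{\H}{\mathrm H}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\di}{\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Systoles of convex hypersurfaces\\ and positive symplectic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ostrover asked whether the length of the shortest closed geodesic on the boundary of a convex body is monotone under inclusion. Abbondandolo and Mazzucchelli proved that it is for bodies in $\R^3$. We settle the question in all remaining dimensions: monotonicity fails in $\R^{n+1}$ for every $n\geq3$. Consequently, the identity of Benedetti and Kang between the systole of a positively curved two-sphere, the relative Hofer--Zehnder capacity of its disc cotangent bundle and the capacity given by positive symplectic homology has no analogue in higher dimension. In $\R^4$ we find strictly convex hypersurfaces all of whose shortest closed geodesics are non-degenerate local minimizers of length. In the positive direction, we prove that both monotonicity and the identity hold up to a factor $4$, independently of the dimension.
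\end{abstract}

\section{Closed geodesics and symplectic capacities}\label{s:intro}
This paper compares the shortest closed geodesic on a convex hypersurface with two symplectic capacities of its disc cotangent bundle. The results are stated in Section \ref{s:results}. We begin with the question that motivates them and the earlier work on which we build.

\subsection{From convex billiards to convex hypersurfaces}
A compact set $B\subset\R^{n+1}$ is a \emph{strictly convex body} if $B=\{F\leq1\}$ for a smooth function $F$ with positive definite Hessian and $\min F<1$. Its boundary $Q=\p B$, with the induced metric, is a positively curved $n$-sphere. The \emph{systole} $\sys(Q)$ is the length of its shortest non-constant closed geodesic.

The length of the shortest closed billiard trajectory in a convex body can only grow when the body is enlarged. This follows from the variational characterization of Bezdek and Bezdek \cite{BB09}. Artstein-Avidan and Ostrover \cite{AO14} explained it symplectically by identifying this length with a Hofer--Zehnder capacity. As Birkhoff observed \cite{Bir27}, billiards are limits of geodesic flows on flattened convex hypersurfaces. It is therefore natural to ask, as Ostrover did (see \cite[Appendix A]{BK}), whether
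\begin{equation}\label{e:question}
B_1\subset B_2\qquad\Longrightarrow\qquad\sys(\p B_1)\leq\sys(\p B_2).
\end{equation}

\begin{thm}[Abbondandolo and Mazzucchelli, {\cite[Theorem A.1]{BK}}]\label{t:AM}
The implication \eqref{e:question} holds for strictly convex bodies in $\R^3$.
\end{thm}

Their proof identifies the systole with Birkhoff's min-max value, which is monotone. It relies on the theorem of Calabi and Cao \cite{CC92} that a shortest closed geodesic on a positively curved two-sphere is simple, and on the fact that such a geodesic separates. In higher dimension, Treibergs \cite{Tre85} and Croke \cite{Cro88} used Birkhoff's method to bound the systole of a convex hypersurface in terms of its volume. Cheng \cite{Che} used billiards in polytopes to construct convex hypersurfaces of odd dimension that carry a stable closed geodesic. We are not aware of an earlier answer to \eqref{e:question} for any $n\geq3$.

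\subsection{Capacities of disc cotangent bundles}
Let $Q$ be a closed simply connected Riemannian manifold and $D^*Q$ its unit-disc cotangent bundle. The relative Hofer--Zehnder capacity $c^o_\HZ(D^*Q,Q)$ of Ginzburg and G\"urel \cite{GG04} is the supremum of $-\min H$ over all Hamiltonians $H$ that are supported in the interior of $D^*Q$, equal their minimum near the zero-section, and have no non-constant periodic orbit of period at most one. The capacity $c_{\SH^+}(D^*Q)$ is the lowest action level at which a non-zero class of the positive symplectic homology with $\Z_2$-coefficients is born. Benedetti and Kang \cite[(2.2), (2.4) and Theorem 2.2]{BK} proved that
\begin{equation}\label{e:BK}
\sys(Q)\leq c^o_\HZ(D^*Q,Q)\leq c_{\SH^+}(D^*Q).
\end{equation}
Let $\mathcal LQ$ be the free loop space and $\mathcal E(x)=\big(\int_0^1|\dot x|^2\di t\big)^{1/2}$. The filtered Viterbo isomorphism \cite[Theorem 2.9]{Web06} gives, as in \cite[Section 4.4]{BK},
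\begin{equation}\label{e:loop}
c_{\SH^+}(D^*Q)=\inf\big\{a>0\ \big|\ \H(\{\mathcal E\leq a\},Q;\Z_2)\to\H(\mathcal LQ,Q;\Z_2)\text{ is non-zero}\big\}.
\end{equation}
For positively curved two-spheres, both inequalities in \eqref{e:BK} are equalities \cite[Corollary 2.8]{BK}. This is the symplectic form of Theorem \ref{t:AM}. For recent work relating the absolute Hofer--Zehnder capacity to closed geodesics, see \cite{BS26}.

\section{Statement of main results}\label{s:results}
Our main result answers Ostrover's question in all dimensions not covered by Theorem \ref{t:AM}.

\begin{thm}\label{t:main}
Let $n\geq3$ and $\lambda<\frac{3}{2\sqrt2}=1.0606\ldots$ There exist strictly convex bodies $B_1,B_2\subset\R^{n+1}$ such that $B_1$ lies in the interior of $B_2$ and
\[
\sys(\p B_1)>\lambda\,\sys(\p B_2).
\]
Hence \eqref{e:question} holds for hypersurfaces of dimension $n\geq2$ if and only if $n=2$.
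\end{thm}

Unlike the systole, the relative capacity is monotone. Thus already the first inequality in \eqref{e:BK} can be strict.

\begin{cor}\label{c:capacity}
Let $n\geq3$ and $\lambda<\frac3{2\sqrt2}$. There exists a strictly convex hypersurface $Q\subset\R^{n+1}$ with
\[
\lambda\,\sys(Q)<c^o_\HZ(D^*Q,Q)\leq c_{\SH^+}(D^*Q).
\]
\end{cor}

On a positively curved two-sphere the shortest closed geodesic is of mountain-pass type. One dimension higher it can be a strict local minimizer. The next statement sharpens the three-dimensional case of \cite{Che}, which concerns the existence of some stable closed geodesic.

\begin{thm}\label{t:stable}
There exists a strictly convex hypersurface in $\R^4$ all of whose shortest closed geodesics are non-degenerate and have Morse index zero.
\end{thm}

Finally, the failure of monotonicity is bounded uniformly in the dimension.

\begin{thm}\label{t:four}
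Let $n\geq3$, and let $B_1\subset B_2\subset\R^{n+1}$ be strictly convex bodies. Then
\[
\sys(\p B_1)\leq c_{\SH^+}(D^*\p B_1)\leq4\,\sys(\p B_2).
\]
In particular, on every strictly convex hypersurface the three quantities in \eqref{e:BK} agree up to a factor $4$.
\end{thm}

The bodies in Theorem \ref{t:main} come from thin bodies in $\R^4$ close to a flat tetrahedron. Their closed geodesics converge to billiard trajectories. A geodesic passes from one sheet of the hypersurface to the other at each ordinary reflection, so a billiard triangle cannot be a limit. Suppose, however, that one vertex of the triangle lies on an edge of the tetrahedron. If the dihedral angle there is slightly acute, this reflection splits into two, and we obtain a closed geodesic. If the angle is slightly obtuse, the parity obstruction persists. The systole therefore jumps as the angle passes through $\pi/2$.

Approximating billiards by geodesics goes back to Birkhoff, and obtaining stable geodesics from billiards in polytopes is the idea of \cite{Che}. Estimating billiard trajectories by inscribed polygons is in the spirit of \cite{BB09}, and sweep-outs by planar curves appear in \cite{Tre85,Cro88}.

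\begin{rmk}
We do not determine the best constant in \eqref{e:question}. For every $n\geq3$ it lies between $\frac3{2\sqrt2}$ and $4$. Our results are also confined to convex hypersurfaces. They do not address the broader problems behind \cite{BK}, such as finiteness of the Hofer--Zehnder capacity of general disc cotangent bundles (see \cite{BDHO,Open}) or non-vanishing of positive symplectic homology for general Liouville domains.
\end{rmk}

\subsection*{Organization of the paper}
Section \ref{s:billiards} contains a slab estimate for closed geodesics, a compactness result for geodesics on thin bodies, and the classification of short billiard trajectories in a family of tetrahedra. In Section \ref{s:proofs} we prove the parity obstruction and deduce the results above.

\section{Geodesics on thin bodies and billiards in tetrahedra}\label{s:billiards}
A \emph{smooth convex body} is a compact convex set with non-empty interior and smooth boundary. Its curvature is allowed to vanish. Closed geodesics $\gamma$ on the boundary of such a body $B$ are parametrized by arc length and viewed as periodic maps on $\R$. We write $T=\dot\gamma$, and we let $N$ be the outer unit normal along $\gamma$. Then
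\begin{equation}\label{e:geod}
\dot T=-\kappa N,\qquad\kappa\geq0,\qquad\la\gamma-X,N\ra\geq0\quad\forall X\in B.
\end{equation}

\subsection{A slab estimate}
\begin{lem}\label{l:slab}
Suppose that the boundary of a smooth convex body $B$ carries a closed geodesic of length $L$. Then there are two orthogonal directions in each of which $B$ has width at most $L$.
\end{lem}
\begin{proof}
Fix $X\in B$ and put $f=\la\gamma-X,T\ra$. This function has mean zero, since it is the derivative of $\frac12|\gamma-X|^2$. By \eqref{e:geod},
\begin{equation}\label{e:f}
\dot f=1-\kappa\la\gamma-X,N\ra\leq1.
\end{equation}
Hence $f(t+r)-r\leq f(t)\leq f(t-r)+r$ for $r\geq0$. Averaging over $r\in[0,L]$ gives $|f(t)|\leq L/2$. As $X$ is arbitrary, $B$ has width at most $L$ in the direction $T(t)$, for every $t$. Finally, $\la T(t),T(0)\ra$ has mean zero, so it vanishes for some $t$.
\end{proof}

\subsection{Flat limits}
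Let $K\subset\R^3$ be a tetrahedron with closed faces $F_i$ and outer normals $\nu_i$, $1\leq i\leq4$. A \emph{trajectory of length $L>0$} in $K$ is an $L$-periodic Lipschitz map $q\colon\R\to K$ such that $|\dot q|=1$ almost everywhere and
\[
\ddot q=-\sum_im_i\nu_i,
\]
where $m_i$ is a non-negative $L$-periodic measure supported in $q^{-1}(F_i)$. This includes ordinary billiard trajectories and allows reflections at edges and vertices. The measure $\ddot q$ is non-zero with mean zero, and the unique linear relation among the $\nu_i$ involves all four of them. Hence every $m_i$ is non-zero, and \emph{a trajectory meets every face}.

We denote points of $\R^4=\R^3\times\R$ by $(q,s)$ and decompose $T=(T',T^s)$ and $N=(N',N^s)$ accordingly. A \emph{flattening} of $K$ is a sequence of smooth convex bodies $B_j\subset\R^4$ that are invariant under $s\mapsto-s$ and converge to $K\times\{0\}$ in the Hausdorff distance. By the symmetry,
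\begin{equation}\label{e:sym}
sN^s\geq0\ \text{ on }\p B_j,\qquad N^s=0\ \text{ on }\p B_j\cap\{s=0\}.
\end{equation}
Moreover, the slice $K_j:=\{q\mid(q,0)\in B_j\}$ equals the projection of $B_j$ to $\R^3$, so it converges to $K$.

\begin{lem}\label{l:limit}
Let $(B_j)$ be a flattening of $K$, and let $\gamma_j=(q_j,s_j)$ be closed geodesics on $\p B_j$ of bounded lengths $L_j$. Along a subsequence, $L_j\to L>0$ and $q_j$ converges locally uniformly to a trajectory $q$ of length $L$.

Let moreover $I$ be a compact interval, and let $e\in\R^3$ satisfy $\la e,\nu_i\ra\leq0$ for every face $F_i$ that meets $q(I)$. Then, with errors tending to zero uniformly on $I$ as $j\to\infty$:
\begin{enumerate}[(a)]
\item $\la T_j'(t_2),e\ra\geq\la T_j'(t_1),e\ra-o(1)$ for $t_1\leq t_2$ in $I$;
\item $\la N_j'(t),e\ra\leq o(1)$ for those $t\in I$ with $s_j(t)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
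For large $j$, the sets $K_j$ contain a fixed ball with center $q_*$ and radius $r>0$. One of any two orthonormal vectors in $\R^4$ has an $\R^3$-component of norm at least $1/\sqrt2$. Thus Lemma \ref{l:slab} yields $L_j\geq\sqrt2\,r$. We pass to a subsequence such that $L_j\to L$ and $q_j\to q$.

We have $\la\gamma_j-(q_*,0),N_j\ra\geq r|N_j'|$. Integrating \eqref{e:f} over a period, we get
\begin{equation}\label{e:BV}
\int_0^{L_j}|\dot T_j'|\,\di t=\int_0^{L_j}\kappa_j|N_j'|\,\di t\leq L_j/r.
\end{equation}
So $(T_j^s)^2=1-|T_j'|^2$ has variation at most $2L_j/r$ over a period, and the same is true for $|T_j^s|T_j^s$. Since $T_j^s=\dot s_j$, integration by parts gives
\[
\int_0^{L_j}|T_j^s|^3\,\di t\leq\frac{2L_j}{r}\max|s_j|\longrightarrow0.
\]
By \eqref{e:BV} and Helly's theorem, we may assume that $T_j'\to\dot q$ almost everywhere. It follows that $|\dot q|=1$ almost everywhere. Another integration by parts shows that
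\begin{equation}\label{e:vertical}
\int_0^{L_j}\kappa_js_jN_j^s\,\di t=\int_0^{L_j}(T_j^s)^2\,\di t\longrightarrow0,
\end{equation}
and the integrand on the left is non-negative by \eqref{e:sym}.

Now let $I$ and $e$ be as in the statement. There is $\rho>0$ such that $q(t)+\rho e\in K$ for all $t\in I$. Therefore $q_j(t)+\rho e$ lies within a distance $\epsilon_j\to0$ of a point $k\in K_j$, uniformly in $t\in I$. The last inequality in \eqref{e:geod}, applied to $X=(k,0)$, yields
\[
\rho\la N_j',e\ra\leq s_jN_j^s+\epsilon_j|N_j'|\qquad\text{on }I.
\]
This proves (b). Multiplying by $\kappa_j$ and using \eqref{e:BV} and \eqref{e:vertical}, we see that the positive part of $\kappa_j\la N_j',e\ra=-\la\dot T_j',e\ra$ tends to zero in $L^1(I)$. This proves (a).

By (a), $\la\dot q,e\ra$ is non-decreasing on $I$. Near any time $t$, the curve $q$ meets only the faces through $q(t)$, and their normals are linearly independent. Hence, near $t$, the measure $-\ddot q$ is a unique combination of these normals with non-negative measures as coefficients. By uniqueness the local decompositions fit together, so $q$ is a trajectory.
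\end{proof}

\subsection{A family of tetrahedra}
For $c>0$, consider
\[
K^c:=\big\{(x,y,z)\in\R^3\ \big|\ y\geq c|z|,\ \ \sqrt2\,|x|+y\leq\sqrt2\big\},
\]
with faces
\[
A_\pm\subset\{y=\pm cz\},\qquad S_\pm\subset\{\pm\sqrt2\,x+y=\sqrt2\}.
\]
The edge $A_+\cap A_-$ lies on the $x$-axis. The dihedral angle $\theta$ along it satisfies $\tan(\theta/2)=1/c$, so it is obtuse for $c<1$ and acute for $c>1$. The dihedral angle along $S_+\cap S_-$ is $2\alpha$, where $\tan\alpha=1/\sqrt2$. Note that $\alpha>\pi/6$.

We shall use the following length estimate. Suppose that a closed curve of length $L$ passes through points $p_1,\dots,p_4$, in this cyclic order, and that $T_1,\dots,T_4$ are unit vectors. Then, with indices modulo $4$,
\begin{equation}\label{e:calib}
L\geq\sum_i\la T_i,p_{i+1}-p_i\ra=\sum_i\la T_{i-1}-T_i,p_i\ra.
\end{equation}
If $p_i$ lies on a face orthogonal to $T_{i-1}-T_i$, the right-hand side does not depend on the position of $p_i$ in that face.

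We call a closed curve in $K^c$ \emph{alternating} if it or its reverse meets $A_+,S_+,A_-,S_-$ in this cyclic order, where consecutive times may coincide. Take for $T_1,\dots,T_4$ the normalizations of
\[
(\sqrt2,1,-c),\quad(-\sqrt2,-1,-c),\quad(-\sqrt2,1,c),\quad(\sqrt2,-1,c).
\]
Then \eqref{e:calib} shows that an alternating curve has length
\begin{equation}\label{e:alternating}
L\geq\frac{4\sqrt2}{\sqrt{3+c^2}}.
\end{equation}

\begin{lem}\label{l:obtuse}
Let $0<c<1$, and let $q$ be a trajectory in $K^c$ of length $L<2\sqrt2$. Then $q$ is a billiard triangle in the planar domain $K^c\cap\{z=0\}$. It meets $\p K^c$ exactly three times per period, at interior points of the edge $A_+\cap A_-$ and of the faces $S_+$ and $S_-$, and each of these reflections is transverse in the plane $z=0$.
\end{lem}
\begin{proof}
By \eqref{e:alternating}, $q$ is not alternating. Let $\mathcal A,\mathcal S\subset\R/L\Z$ be the closed sets of times at which $q$ meets $A_+\cup A_-$ and $S_+\cup S_-$, respectively. We claim that they lie in disjoint closed arcs.

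Recall that $q$ meets every face. If $q(t_0)\in A_+\cap S_+$, then $q$ is alternating, whichever of $A_-$ and $S_-$ it meets first after $t_0$. The other choices of signs are symmetric, so $\mathcal A\cap\mathcal S=\varnothing$. Suppose next that two times in $\mathcal S$ separate two times in $\mathcal A$. If the latter two belong to the same face, we may replace one of them by a time on the other face $A_\pm$ while keeping the separation. We then do the same for the two times in $\mathcal S$, and we find again that $q$ is alternating. This proves the claim.

On an open arc containing $\mathcal A$ and disjoint from $\mathcal S$, the component $\dot x$ is constant. Hence $Y=(y,z)$ moves with constant speed $v>0$ in a planar wedge of angle $\theta$. Similarly, on an open arc containing $\mathcal S$ and disjoint from $\mathcal A$, the component $\dot z$ is constant and $(x,y)$ moves with constant speed in a wedge of angle $2\alpha$.

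Such a motion $Y$ in a wedge with vertex at the origin satisfies $\la Y,\ddot Y\ra=0$, so that $\frac{\di^2}{\di t^2}|Y|^2=2v^2$. If $Y(t_0)=0$, then $|Y(t)|=v|t-t_0|$, so $Y$ runs into the vertex and out of it along two rays. Suppose that $Y$ avoids the vertex. Near a side, its tangential velocity and the modulus of its normal velocity are constant, and the normal velocity is monotone. It cannot glide along a side, since it would then do so throughout the arc, with no acceleration. Hence $Y$ is an ordinary billiard path. Unfolding shows that it has $k$ reflections, alternately on the two sides, where $(k-1)$ times the angle of the wedge is less than $\pi$. In both of our wedges $k\geq2$, since all four measures $m_i$ are non-zero.

Suppose that $(y,z)$ avoids the vertex of the first wedge. Since $\theta>\pi/2$, it has exactly two reflections. By symmetry we may assume that the first is on $A_+$ and the second on $A_-$. Let $(u,w)$ be the incoming velocity. The velocities after the two reflections are
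\[
(u+m,\,w-cm)\qquad\text{and}\qquad(u+m+m',\,w-cm+cm')
\]
for some $m,m'>0$. Since $\dot z$ does not change during the rest of the period, $m=m'$. Conservation of speed then gives $u=-m$ and $(w-cm)^2=m^2+w^2$. Thus
\[
w=-\frac{m(1-c^2)}{2c}<0.
\]
On the other hand, between the reflection on $A_-$ and the next one on $A_+$, the coordinate $z$ passes from a negative to a positive value with constant velocity $w$. This is a contradiction.

So $(y,z)$ passes through the vertex at some time $t_0$. Over one period, $\ddot z$ is then concentrated at $t_0$ and has mean zero. Hence $z\equiv0$ and $\mathcal A=\{t_0\}$. At this time $q$ undergoes an ordinary transverse reflection in the line $y=0$ of the plane $z=0$.

In the second wedge, $q$ avoids the vertex, for otherwise $y$ would take the values $0$ and $\sqrt2$, forcing $L\geq2\sqrt2$. Since $2\alpha>\pi/3$, there are two or three reflections. The linear part of a product of three alternating reflections is the reflection in a line making an angle $3\alpha$ with the $y$-axis. As $3\alpha\neq\pi/2$, its composition with the reflection in $y=0$ is a non-trivial rotation, which cannot fix $\dot q$. Hence there are exactly two reflections.
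\end{proof}

The \emph{holonomy} of an ordinary billiard trajectory is the product of the linear reflections in the faces that it meets during one period.

\begin{lem}\label{l:acute}
For $c>1$ sufficiently close to $1$, there is a billiard trajectory $\beta_c$ in $K^c$ with four transverse reflections, at interior points of $A_+,S_+,S_-,A_-$ in this order, such that:
\begin{enumerate}[(a)]
\item its length $L_c$ tends to $8/3$ as $c\to1$;
\item its holonomy is a non-trivial rotation;
\item up to parametrization, the only trajectories in $K^c$ of length at most $L_c$ are $\beta_c$ and its mirror image under $x\mapsto-x$.
\end{enumerate}
\end{lem}
\begin{proof}
The mirror images of the $y$-axis in the planes of $A_+$ and $S_+$ are the lines
\[
\sigma\mapsto\sigma\,(0,\cos\theta,\sin\theta),\qquad
\tau\mapsto(0,\sqrt2,0)+\tfrac\tau3\,(2\sqrt2,-1,0).
\]
The feet of their common perpendicular are determined by
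\[
\sigma=\big(\sqrt2-\tfrac\tau3\big)\cos\theta,\qquad
\tau=\tfrac13\big(\sqrt2-\sigma\cos\theta\big).
\]
For $\theta=\pi/2$, the perpendicular joins the origin to $\frac19(4,8\sqrt2,0)$. It has length $4/3$ and crosses $S_+$ at the interior point $\frac13(1,2\sqrt2,0)$.

For $\theta$ slightly less than $\pi/2$, we have $\sigma>0$. The first foot is then the mirror image of an interior point of $K^c$, and $z>0$ along the perpendicular except at its second foot. The perpendicular therefore crosses first $A_+$ and then $S_+$, both at interior points. Folding its two ends back into $K^c$, we obtain a billiard path that starts and ends on the $y$-axis and is orthogonal to it at both ends. Together with its image under $(x,y,z)\mapsto(-x,y,-z)$, this path forms a closed trajectory $\beta_c$ satisfying (a).

The holonomy is conjugate to the product of a non-trivial rotation about the $x$-axis and a non-trivial rotation about the $z$-axis. This proves (b).

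Let $q$ be a trajectory of length at most $L_c$. By (a) and \eqref{e:alternating}, it is not alternating when $c$ is close to $1$. After reversing $q$ and applying $x\mapsto-x$ if necessary, it passes through points $p_1,\dots,p_4$ of $A_+,S_+,S_-,A_-$ in this order. Apply \eqref{e:calib} with $T_i$ the directions of the segments of $\beta_c$. The right-hand side equals $L_c$, so equality holds. Thus $q$ is the polygon with vertices $p_i$, and $p_{i+1}-p_i$ is parallel to $T_i$.

Let $d_i$ be the difference between $p_i$ and the corresponding vertex of $\beta_c$, and let $d_i^\perp$ be its component orthogonal to $T_i$. Then $d_{i+1}-d_i$ is parallel to $T_i$. The linear reflection in the $(i+1)$-st face fixes $d_{i+1}$ and maps $T_i$ to $T_{i+1}$, so it maps $d_i^\perp$ to $d_{i+1}^\perp$. Hence $d_i^\perp$ is fixed by the holonomy, which is a non-trivial rotation about $T_i$. We conclude that $d_i^\perp=0$. Since $d_i$ is tangent to the $i$-th face and $T_i$ is not, $d_i=0$. This proves (c).
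\end{proof}

\section{Proofs of the main results}\label{s:proofs}
We start with the parity obstruction, which is the heart of the argument.

\begin{prp}\label{p:lower}
Let $0<c<1$, and let $(B_j)$ be a flattening of $K^c$. Then
\[
\liminf_{j\to\infty}\sys(\p B_j)\geq2\sqrt2.
\]
\end{prp}
\begin{proof}
Suppose not. By Lemma \ref{l:limit}, along a subsequence there are closed geodesics $\gamma_j=(q_j,s_j)$ converging to a trajectory $q$ of length less than $2\sqrt2$. This trajectory is a triangle as in Lemma \ref{l:obtuse}. We will show that, for large $j$, the periodic function $s_j$ has exactly three zeros per period, all of them simple. This is impossible.

Choose short disjoint compact intervals centered at the reflection times of $q$. Away from them, $q$ stays in a compact subset of the interior of $K^c$. There $q_j$ lies in the interior of the slice $K_j$, and so $s_j\neq0$. It remains to show that each of these intervals $I$ contains exactly one zero of $s_j$, and that this zero is simple.

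Let $\nu$ be the outer unit normal of the triangle $K^c\cap\{z=0\}$ at the reflection point in $I$. Put $e_z=(0,0,1)$, and complete $\nu,e_z$ to an orthonormal basis of $\R^3$ by a vector $\xi$. At each of the three reflection points, Lemma \ref{l:limit} applies on $I$ to the vectors
\begin{equation}\label{e:vectors}
e=\pm\xi,\qquad e=-\nu,\qquad e=-c\nu\pm e_z.
\end{equation}
We drop the index $j$ and set $a=\la T',\nu\ra$ and $b=\la T',e_z\ra$.

Near the endpoints of $I$, the curve $q$ is in the interior of $K^c$, so Lemma \ref{l:limit}(a) holds there for all $e$. Therefore $T'=\dot q+o(1)$ and $T^s=o(1)$ at these endpoints. In particular, $(a,b)$ equals $(v,0)+o(1)$ at the left endpoint and $(-v,0)+o(1)$ at the right one, where $v>0$ is the normal speed of $q$.

By Lemma \ref{l:limit}(a) and \eqref{e:vectors}, the following holds on $I$ up to errors $o(1)$: the function $\la T',\xi\ra$ is constant, $a$ is non-increasing, and $-ca\pm b$ is non-decreasing from $-cv$ to $cv$. Consequently
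\begin{equation}\label{e:ab}
a^2+b^2+(T^s)^2=v^2+o(1),\qquad|b|\leq c\,(v-|a|)+o(1).
\end{equation}
Combining the two relations, we get
\begin{equation}\label{e:Ts}
(T^s)^2\geq(1-c^2)(v^2-a^2)-o(1)\qquad\text{on }I.
\end{equation}

Suppose that $s$ has no zero in $I$. By \eqref{e:sym}, $N^s$ does not change sign on $I$, so $T^s$ is monotone by \eqref{e:geod}. Hence $T^s=o(1)$ on all of $I$. Since $c<1$, this contradicts \eqref{e:Ts} at a time where $a=0$. So $s$ has a zero in $I$.

At any such zero we have $N^s=0$ and $|N'|=1$. Lemma \ref{l:limit}(b) and \eqref{e:vectors} give
\[
N'=n_1\nu+n_2e_z+o(1),\qquad|n_2|\leq cn_1+o(1).
\]
In particular $n_1\geq1/\sqrt2-o(1)$. From $\la N,T\ra=0$ and \eqref{e:ab} we obtain
\[
|a|\leq c|b|+o(1)\leq c^2(v-|a|)+o(1),
\]
and thus $|a|\leq v/2+o(1)$. Since $a$ is monotone up to $o(1)$, the same bound holds between any two zeros of $s$ in $I$. By \eqref{e:Ts}, $\dot s=T^s$ vanishes neither at these zeros nor between them. So the zero is simple, and it is unique by Rolle's theorem.
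\end{proof}

Next we realize the trajectory of Lemma \ref{l:acute} as a closed geodesic.

\begin{prp}\label{p:upper}
Let $K$ be a homothetic copy of a tetrahedron $K^c$ as in Lemma \ref{l:acute}, and let $L_K$ be the length of the corresponding copy of $\beta_c$. For every $\eta>0$ there is a strictly convex body $B\subset\R^4$ that contains $K\times\{0\}$ in its interior and satisfies $\sys(\p B)<L_K+\eta$. Moreover, all shortest closed geodesics of $\p B$ are non-degenerate of index zero.
\end{prp}
\begin{proof}
Write $K=\{h_1\leq0,\dots,h_4\leq0\}$, where the $h_i$ are affine functions with unit gradients. Let $\phi\colon\R\to[0,\infty)$ be a smooth convex function that vanishes exactly on $(-\infty,0]$. Set
\begin{equation}\label{e:thin}
F_\epsilon(q,s):=\sum_i\phi\big(h_i(q)/\epsilon\big)+s^2/\epsilon^2,\qquad B_\epsilon:=\{F_\epsilon\leq1\}.
\end{equation}
As $\epsilon\to0$, these bodies form a flattening of $K$.

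Fix a small neighborhood of the edges of $K$ that misses the two trajectories in Lemma \ref{l:acute}(c). Over its complement, and for small $\epsilon$, at most one $h_i$ is positive at any point of $\p B_\epsilon$. Near the $i$-th face, $\p B_\epsilon$ is therefore the product of a plane with the curve
\[
\{(r,s)\mid\phi(r/\epsilon)+s^2/\epsilon^2=1\},\qquad r=h_i(q).
\]
This curve consists of the half-lines $\{s=\pm\epsilon,\ r\leq0\}$ joined by an arc of length $2\mu\epsilon$, with $\mu$ independent of $\epsilon$. Hence this part of $\p B_\epsilon$ is flat. It is isometric to a part of the double of the tetrahedron $K_\epsilon:=\{h_i\leq\mu\epsilon\ \forall i\}$, that is, of two copies of $K_\epsilon$ glued along their faces.

The tetrahedron $K_\epsilon$ is homothetic to $K$ and converges to it. Its two trajectories from Lemma \ref{l:acute}(c) have an even number of reflections. They thus lift to closed geodesics in the flat part of $\p B_\epsilon$, of length $L_K+O(\epsilon)$. In a flat metric, the second variation in the direction of a normal field $V$ is $\int|\nabla V|^2$. By Lemma \ref{l:acute}(b) there is no non-zero periodic parallel normal field. So these geodesics are non-degenerate of index zero.

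For small $\epsilon$, they are the only shortest closed geodesics of $\p B_\epsilon$. Indeed, by Lemmas \ref{l:limit} and \ref{l:acute}(c), every shortest closed geodesic is $C^0$-close to one of the two trajectories, and so it lies in the flat part. It then projects to a billiard trajectory in $K_\epsilon$, to which Lemma \ref{l:acute}(c) applies again.

Fix such an $\epsilon$ with $\sys(\p B_\epsilon)<L_K+\eta$, and put $B:=\{F_\epsilon+\delta|q|^2\leq1\}$. For small $\delta>0$, this is a strictly convex body containing $K\times\{0\}$ in its interior, and $\p B$ converges smoothly to $\p B_\epsilon$ as $\delta\to0$. Non-degenerate closed geodesics persist under small perturbations, so $\limsup_{\delta\to0}\sys(\p B)\leq\sys(\p B_\epsilon)$. Therefore shortest closed geodesics of $\p B$ subconverge smoothly to shortest closed geodesics of $\p B_\epsilon$. For small $\delta$, they are non-degenerate of index zero as well.
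\end{proof}

The last ingredient lets us increase the dimension without changing the systole.

\begin{lem}\label{l:stabilize}
Let $B=\{F\leq1\}\subset\R^4$ be a strictly convex body and let $k\geq1$. For all sufficiently small $\delta>0$, the strictly convex body
\[
B^\delta:=\{(X,w)\in\R^4\times\R^k\mid F(X)+\delta|w|^2\leq1\}
\]
satisfies $\sys(\p B^\delta)=\sys(\p B)$.
\end{lem}
\begin{proof}
The submanifold $\p B\times\{0\}$ is the fixed-point set of the isometry $w\mapsto-w$, so it is totally geodesic. It suffices to show that it contains every closed geodesic $\gamma=(X,w)$ of $\p B^\delta$ of length $L\leq\sys(\p B)$.

Put $G=F+\delta|w|^2$. The geodesic equation gives
\[
\ddot w_i=-2\delta g\,w_i,\qquad g:=\frac{\mathrm{Hess}\,G(\dot\gamma,\dot\gamma)}{|\nabla G|^2}>0.
\]
Thus $\int_0^Lg\,w_i\,\di t=0$, and each $w_i$ has a zero. It follows that
\[
\max w_i^2\leq L\int_0^L\dot w_i^2\,\di t\leq L^2.
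\]
Hence $1\geq F(X)\geq1-\delta kL^2$ along $\gamma$. For small $\delta$, this keeps $X$ in a neighborhood of $\p B$ on which $|\nabla F|$ is bounded below. So $g\leq C$ for a constant $C$ independent of $\delta$ and $\gamma$, and
\[
\int_0^L\dot w_i^2\,\di t=2\delta\int_0^Lg\,w_i^2\,\di t\leq2\delta CL^2\int_0^L\dot w_i^2\,\di t.
\]
If $2\delta C\,\sys(\p B)^2<1$, then $w\equiv0$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:stable}}
Theorem \ref{t:stable} is contained in Proposition \ref{p:upper}.

For Theorem \ref{t:main}, we may assume $\lambda\geq1$. The hypothesis on $\lambda$ reads $\frac83\lambda<2\sqrt2$. Consider first $n=3$. The tetrahedra $K^c$ depend continuously on $c$. By Lemma \ref{l:acute}(a), we can therefore choose $c_1<1<c_2$ close to $1$ and a homothetic copy $K$ of $K^{c_2}$ such that
\[
K^{c_1}\subset K,\qquad\lambda L_K<2\sqrt2.
\]
Proposition \ref{p:upper} provides a strictly convex body $B_2$ that contains $K^{c_1}\times\{0\}$ in its interior and satisfies $\lambda\,\sys(\p B_2)<2\sqrt2$.

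Now take a flattening of $K^{c_1}$ by strictly convex bodies. For instance, use the bodies $\{F_\epsilon+\epsilon|q|^2\leq1\}$, with $F_\epsilon$ as in \eqref{e:thin} for the tetrahedron $K^{c_1}$. All sufficiently late members of the sequence lie in the interior of $B_2$. By Proposition \ref{p:lower}, one of them, which we call $B_1$, satisfies $\sys(\p B_1)>\lambda\,\sys(\p B_2)$.

For $n>3$, apply Lemma \ref{l:stabilize} with $k=n-3$, first to $B_1$ with a parameter $\delta_1$ and then to $B_2$ with a parameter $\delta_2$. Since $B_1^{\delta_1}$ is compact and projects into the interior of $B_2$, it lies in the interior of $B_2^{\delta_2}$ once $\delta_2$ is small enough. The two systoles are unchanged. \qed

\subsection{Proof of Corollary \ref{c:capacity}}
Let $B_1,B_2$ be as in Theorem \ref{t:main}, and put $Q_i=\p B_i$. Each outer normal ray of $Q_1$ meets $Q_2$ exactly once, and it does so transversely. Hence the nearest-point projection $\pi\colon Q_2\to Q_1$ is a diffeomorphism. It is $1$-Lipschitz, so its cotangent lift embeds $D^*Q_1$ symplectically into $D^*Q_2$ and maps the zero-section onto the zero-section. Extending Hamiltonians by zero and using \eqref{e:BK}, we obtain
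\[
\lambda\,\sys(Q_2)<\sys(Q_1)\leq c^o_\HZ(D^*Q_1,Q_1)\leq c^o_\HZ(D^*Q_2,Q_2)\leq c_{\SH^+}(D^*Q_2).
\]
We take $Q=Q_2$. \qed

\subsection{Proof of Theorem \ref{t:four}}
The first inequality is part of \eqref{e:BK}. Put $L=\sys(\p B_2)$ and $Q=\p B_1$. By Lemma \ref{l:slab}, in suitable Euclidean coordinates we have
\[
B_1\subset B_2\subset P\times D,
\]
where $P=[-L/2,L/2]^2$ and $D\subset\R^{n-1}$ is a large closed ball. The sphere $\p(P\times D)$ is swept out by the loops
\[
\p P\times\{w\}\quad(w\in D),\qquad\rho\,\p P\times\{w\}\quad(w\in\p D,\ 0\leq\rho\leq1),
\]
which we parametrize with constant speed. They form a family over an $(n-1)$-disc, with constant loops over the boundary, and each of them has $\mathcal E\leq4L$.

The nearest-point projection onto $Q$ is smooth and $1$-Lipschitz on the complement of the interior of $B_1$. Its restriction to $\p(P\times D)$ has degree one. Composing the loops with this projection, we obtain a continuous map
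\[
u\colon(D^{n-1},\p D^{n-1})\longrightarrow(\{\mathcal E\leq4L\},Q)
\]
whose associated map $S^n\to Q$ has degree $\pm1$.

The evaluation fibration $\mathcal LQ\to Q$ has the constant loops as a section, so $\pi_k(\mathcal LQ,Q)\cong\pi_{k+1}(Q)$ for all $k$. Since $Q$ is an $n$-sphere with $n\geq3$, the relative Hurewicz theorem shows that the homology of $(\mathcal LQ,Q)$ vanishes below degree $n-1$ and that $u$ generates $\H_{n-1}(\mathcal LQ,Q;\Z)\cong\Z$. Its class is therefore non-zero with $\Z_2$-coefficients as well. By \eqref{e:loop}, $c_{\SH^+}(D^*Q)\leq4L$. The last assertion of the theorem is the case $B_1=B_2$. \qed

\begin{thebibliography}{BDHO24}

\bibitem[A$^+$26]{Open} B.~Albach et al., \emph{Open problems in billiards and quantitative symplectic geometry}, arXiv:2602.12896.

\bibitem[AO14]{AO14} S.~Artstein-Avidan and Y.~Ostrover, \emph{Bounds for Minkowski billiard trajectories in convex bodies}, Int. Math. Res. Not. (2014), 165--193.

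\bibitem[BDHO24]{BDHO} J.-F.~Barraud, M.~Damian, V.~Humili\`ere and A.~Oancea, \emph{Floer homology with DG coefficients. Applications to cotangent bundles}, arXiv:2404.07953.

\bibitem[BK22]{BK} G.~Benedetti and J.~Kang, \emph{Relative Hofer--Zehnder capacity and positive symplectic homology}, with an appendix by A.~Abbondandolo and M.~Mazzucchelli, J. Fixed Point Theory Appl. \textbf{24} (2022), arXiv:2010.15462.

\bibitem[BB09]{BB09} D.~Bezdek and K.~Bezdek, \emph{Shortest billiard trajectories}, Geom. Dedicata \textbf{141} (2009), 197--206.

\bibitem[BS26]{BS26} J.~Bimmermann and B.~Sohn, \emph{Hofer--Zehnder capacity as a geodesic selector}, arXiv:2608.20177.

\bibitem[Bir27]{Bir27} G.~D.~Birkhoff, \emph{Dynamical systems}, Amer. Math. Soc. Colloq. Publ. \textbf{9}, 1927.

\bibitem[CC92]{CC92} E.~Calabi and J.~Cao, \emph{Simple closed geodesics on convex surfaces}, J. Differential Geom. \textbf{36} (1992), 517--549.

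\bibitem[Che21]{Che} H.~Y.~Cheng, \emph{Stable closed geodesics and stable figure-eights in convex hypersurfaces}, preprint (2021).

\bibitem[Cro88]{Cro88} C.~B.~Croke, \emph{Area and the length of the shortest closed geodesic}, J. Differential Geom. \textbf{27} (1988), 1--21.

\bibitem[GG04]{GG04} V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Relative Hofer--Zehnder capacity and periodic orbits in twisted cotangent bundles}, Duke Math. J. \textbf{123} (2004), 1--47.

\bibitem[Tre85]{Tre85} A.~Treibergs, \emph{Estimates of volume by the length of shortest closed geodesics on a convex hypersurface}, Invent. Math. \textbf{80} (1985), 481--488.

\bibitem[Web06]{Web06} J.~Weber, \emph{Noncontractible periodic orbits in cotangent bundles and Floer homology}, Duke Math. J. \textbf{133} (2006), 527--568.

\end{thebibliography}
\end{document}
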